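# Homeomorphism types of locally connected quadratic Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** *To each quadratic Julia set that is a dendrite we attach a word, read from its renormalizations, and we prove that two such sets are homeomorphic exactly when their words agree. Every finite reduced word occurs. We also show that a locally connected Siegel Julia set is homeomorphic to a hyperbolic one. Together with the hyperbolic case, due to Duchesne and Tarocchi, this classifies all locally connected quadratic Julia sets.*

## 1. Introduction

This paper concerns the Julia set $J_c$ of $f_c(z)=z^2+c$ as a topological space, with the dynamics forgotten. We determine when two locally connected Julia sets are homeomorphic.

In [DT], B. Duchesne and M. Tarocchi solved this problem for hyperbolic parameters. Their invariant is the list of tuning factors of $c$, after certain factors have been absorbed by their neighbors. They recover the factors from the way in which the circles of $J_c$ are arranged.

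When all cycles are repelling, a locally connected Julia set is a *dendrite* and has no circles. It can have infinitely many different branch orders and infinitely many tuning factors. Moreover, the critical orbit can land on a point where a small Julia set is attached to the rest. We record all of this in a *word* $w(c)$, which may be finite or infinite. To compare two dendrites, we cut them into arcs that end at preimages of the fixed point $\beta$, and we show that the word determines the pattern of branch points along each arc.

The result is the following.

**Theorem.** *Let $J_c$ and $J_{c'}$ be locally connected.*

1. *If both are dendrites, they are homeomorphic if and only if $w(c)=w(c')$.*
2. *Every finite reduced word is the word of a dendrite Julia set.*
3. *If $J_c$ is not a dendrite, it is homeomorphic to the Julia set of a hyperbolic parameter, given explicitly in terms of $c$.*

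In the third case the classification is completed by [DT, Theorem J]. We do not decide which *infinite* words occur. That depends on which infinitely renormalizable Julia sets are locally connected.

As applications, every Ważewski dendrite with finite branch orders is a quadratic Julia set, so there are continuum many types. On the other hand, all real dendrite Julia sets other than $J_{-2}$ are homeomorphic.

### 1.1 Background and organization

The homogeneous dendrites that bear Ważewski's name are characterized in [CD], and their homeomorphism groups are studied in [DM]. To our knowledge, only particular dendrite Julia sets had been identified before. It is well known that $J_i$ is the Ważewski dendrite of order 3. Ioannidis and Vellis [IV] found infinitely many real parameters whose Julia sets are quasiconformally equivalent to the Vicsek tree.

Our rule for deleting letters extends the absorption rule of [DT, Proposition G]. We also follow [DT] in recovering the levels of renormalization one after another, and we use their description of irreducible hyperbolic Julia sets. The arcs that we call veins are a dynamical version of Douady's veins [D].

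Section 2 collects the facts that we need on rays, wakes and tuning, and treats non-renormalizable maps. Section 3 defines words and veins, realizes the finite words (Proposition 3.7) and proves the classification of dendrites (Theorem 3.8). Section 4 contains examples and the Siegel case. A standard lemma on precritical points is proved in the Appendix.

## 2. Preliminaries on quadratic dynamics

### 2.1 Branches and orders

We refer to [DH1], [M1] and [M2] for this material. Write $f=f_c$, let $K$ be the filled Julia set, and assume that $J=\partial K$ is connected and locally connected.

A **direction** at $x\in J$ is a component of $K\setminus\{x\}$, and its closure is a **branch** at $x$. A direction **points into** a continuum $C\ni x$ if it meets $C$. The **order** $\operatorname{ord}(x)$ is the number of directions. It is finite and equals the number of external rays that land at $x$. Points of order $1$, $\ge2$ and $\ge3$ are **endpoints**, **cut points** and **branch points**. A point is **precritical** if its orbit, itself included, contains $0$.

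**B1.** We have $\operatorname{ord}(f(x))=\operatorname{ord}(x)$ for $x\ne0$, and $\operatorname{ord}(0)=2\operatorname{ord}(c)$ if $0\in J$. The fixed point $\beta$ is an endpoint. Every branch point is preperiodic or precritical [T].

**B2.** A branch $Y$ at $x$ corresponds to an interval of external angles, whose length is the **width** of $Y$. If $0\notin Y\setminus\{x\}$, then $f$ maps $Y$ homeomorphically onto a branch at $f(x)$ of twice the width, and $c\notin f(Y\setminus\{x\})$. Branches of small width have small diameter, by continuity of the Carathéodory loop.

Until Subsection 4.2 we assume that $J=K$ is a dendrite, so that all cycles are repelling. The arc from $x$ to $y$ is $[x,y]$, and arcs are always non-degenerate. The **spine** $[\beta,-\beta]$ passes through $0$. We have $0\in(c,\beta)$, and the second fixed point satisfies $\alpha\in(0,c)$.

If $J$ has no branch point, it is the spine, and $c$ is the endpoint $-\beta$. This happens only for $c=-2$.

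**Lemma 2.1.** *Let $Y$ be a branch at $x$ with $0\notin Y\setminus\{x\}$. There is a least $m=m(Y)\ge1$ with $0\in f^m(Y\setminus\{x\})$. The map $f^m$ is injective on $Y$, and $Y$ has width at most $2^{-m}$. The point $x'=f^m(x)$ lies in $(0,c]$, and $0\in[x',\beta]\subset f^m(Y)$.*

**Proof:** By B2, the width doubles until $0$ is met, and it cannot exceed $1$. The direction $f^m(Y\setminus\{x\})$ at $x'$ contains $0$ and does not contain $c$. Hence $x'\in(0,c]$. The last assertion follows from $0\in(c,\beta)$. ∎

**Lemma 2.2.** *Every arc of $J$ has a precritical point in its interior.*

See the Appendix for a proof.

### 2.2 Wakes

The two parameter rays that land at the root of a hyperbolic component of period $m>1$ bound an open set $P$, the **wake** of the component. Its two angles have period $m$, and the length $|P|$ of the interval between them is at least $1/(2^m-1)$. We regard the whole plane as the wake of the main cardioid. The wake of a satellite attached at internal angle $p/q$ is a **satellite wake of denominator $q$**. The following facts are in [D], [M2] and [S].

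**W1.** Every non-zero periodic angle bounds exactly one wake. Two wakes are nested or disjoint. A wake strictly inside the wake of a component $H$ lies in the wake of a satellite of $H$.

**W2.** If $H$ has period $m>1$ and wake $P$, its satellite wakes of denominator $q$ have width
$$|P|\,\frac{(2^m-1)^2}{2^{qm}-1}.$$
If the angles of $P$ have binary expansions $.\overline u<.\overline v$, where $u,v$ have length $m$, then the satellite wake of denominator $2$ has angles $.\overline{uv}$ and $.\overline{vu}$.

**W3.** The orders $\ge3$ of the repelling periodic points of $f_c$ are the denominators $\ge3$ of the satellite wakes that contain $c$. If $c$ lies in a wake, every dynamical ray that lands at the critical value has its angle in the interval of that wake.

### 2.3 Tuning and cells

We write $a\star c'$ for the tuning of a center $a\neq0$ by $c'$. A parameter is **renormalizable** if it has this form. The topological description of tuning is due to Douady and Hubbard [DH2]; see [Ha].

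> *If $K_{c'}$ is locally connected, then $K_{a\star c'}$ is obtained from $K_a$ by replacing the closure of each bounded Fatou component with a copy of $K_{c'}$. The boundary point of internal angle $\theta$ is glued to the landing point of the external ray of angle $\theta$.*

The rest of $K_a$ is attached to a Fatou component at the dyadic internal angles.

A center that is not the tuning of two non-zero centers is **irreducible**. There are two kinds, and we give each a **letter** $\sigma$ and an **order set** $O(\sigma)$.

* The center of a satellite of the main cardioid with denominator $q$ has letter $\mathsf R_q$ and order set $\{q\}\setminus\{2\}$. Its closed Fatou components meet in groups of $q$, and any two are joined by a finite chain. The meeting points are the only cut points in the Julia set.
* A primitive irreducible center has letter $\mathsf U_S$ and order set $S$, the finite and possibly empty set of its branch orders. Its closed Fatou components are disjoint and contain no branch point. Two points of the Julia set that are not on the boundary of a common component are separated by such a boundary, and by a point of order $s$ for every $s\in S$ [DT, Definition A and Theorem C].

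Set $c_0=c$, and write $c_{i-1}=a_i\star c_i$ with $a_i$ irreducible for as long as possible. Let $\sigma_i$ be the letter of $a_i$. Either the process is infinite, or it stops at a non-renormalizable parameter $t=c_n$. We call $t$ **dyadic** if its critical orbit lands on $\beta$. If $t$ is dyadic and $n\ge1$, we call $c$ a **tip**.

**Definition:** The copies of $K_{c_i}$ produced by $i$ applications of the tuning theorem are the **cells of level $i$**. The **children** of a cell are the cells of the next level inside it. The **gates** of a cell are the points that correspond to $\beta$ and its iterated preimages in $K_{c_i}$.

The only cell of level $0$ is $J$. The map $f$ sends cells onto cells. The periodic cells of level $i$ form one cycle, whose period $p_i$ increases strictly with $i$.

The following properties are read from the tuning theorem. Note that two dyadic rays of $K_{c_i}$ land together only when $c_i$ is dyadic, and then they land at a precritical point.

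**Proposition 2.3.** *Let $C$ be a cell of level $i-1$, and consider its children.*

**C1.** *No gate of $C$ lies in a child. At a point of a child that is not one of its gates, all directions point into that child.*

**C2.** *A gate of a child that is not precritical is an endpoint of that child. Precritical gates of children exist only if $c$ is a tip and $i=n$. In that case every precritical point is a gate, and it is a cut point, with two directions, of exactly one cell of level $n$.*

**C3.** *Suppose $\sigma_i=\mathsf R_q$. Two children share at most one point, which is a gate of both, and any two are joined by a finite chain. Points of $C$ in no child are endpoints of $C$. A gate of a child that is not precritical lies in $q$ children and has order $q$. A precritical gate has order $2q$, and each direction at it points into a child.*

**C4.** *Suppose $\sigma_i=\mathsf U_S$. The children are disjoint. Their gates have order $4$ if precritical, and order $2$ otherwise. Branch points of $C$ in no child have orders in $S$. Let an arc of $C$ be contained in no child. Then it meets a child that misses both of its ends, and for each $s\in S$ it has an interior point of order $s$ that lies in no child.*

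In particular, two cells of the same level share at most one point, and children of different cells of the same level are disjoint. We call level $n$ **exceptional** if $c$ is a tip and $\sigma_n=\mathsf R_q$.

**Definition:** The **layer** of a branch point $x$ is the least $i\ge1$ such that $x$ lies in no cell of level $i$, or is a non-precritical gate of one. If there is no such $i$, then $x$ is **inner**.

By C3 and C4, a point of layer $i$ has its order in $O(\sigma_i)$.

**Lemma 2.4.** *If an arc $I$ lies in no cell of level $j$, then it has a subarc that lies in a cell of level $j-1$ and in no cell of level $j$. Unless level $j$ is exceptional, the interior of $I$ contains points of layer $j$ of every order in $O(\sigma_j)$.*

**Proof:** Let $i\le j$ be least such that $I$ lies in no cell of level $i$. If $i<j$, there are no precritical gates at level $i$. By C3 or C4, some subarc of $I$ lies in a cell of level $i$ and ends at one of its gates. By C1, this subarc lies in no cell of level $i+1$. Repeat until $i=j$. The second assertion then follows from C3 and C4. ∎

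**Lemma 2.5.** *Suppose $c$ is infinitely renormalizable. No arc lies in cells of all levels, and $\operatorname{ord}(c)\le2$. If $\operatorname{ord}(c)=1$, there are no inner branch points. If $\operatorname{ord}(c)=2$, the inner branch points are the precritical points, which have order $4$.*

**Proof:** Suppose that an arc lies in a cell $C_i$ of each level $i$. By Lemma 2.2, it contains points that reach $0$ at two different times $l<l'$. Since $0$ lies in only one cell of each level, $f^l(C_i)=f^{l'}(C_i)$. Thus every $p_i$ divides $l'-l$, which is absurd.

A point that lies in cells of all levels is never a gate, by C1, so it lies in only one cell of each level. If it were periodic, every $p_i$ would divide its period. Hence inner branch points are not preperiodic, and by B1 they are precritical. The critical value lies in cells of all levels and is not precritical, so it is not a branch point. The rest follows from B1. ∎

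### 2.4 Non-renormalizable maps

Let $S(t)$ be the set of branch orders of $J_t$.

**Proposition 2.6.** *If $t$ is non-renormalizable and $J_t$ is a dendrite, every order in $S(t)$ occurs in the interior of every arc of $J_t$.*

**Proof:** Write $f=f_t$ and fix an arc $I$. All precritical points have the same order, and Lemma 2.2 provides one in the interior of $I$. By B1, it remains to find the order of each periodic branch point $z$.

Say that an arc $A$ is *reached* if $A=f^l(I_0)$ for a subarc $I_0\subset I$ whose interior avoids $0$ at the times $0,\dots,l-1$. Then $f^l$ is a homeomorphism on $I_0$ and preserves the orders of interior points. Subarcs of reached arcs are reached. So is $f(A)$, if $A$ is reached and does not have $0$ in its interior.

The interior of $I$ contains an iterated preimage of $\alpha$. If $0$ is such a preimage, this is Lemma 2.2. Otherwise it follows from Yoccoz's theorem that the puzzle pieces of a non-renormalizable map shrink to points [M3]. Therefore some arc with an end at $\alpha$ is reached. Iterate it until it has $0$ in its interior. We find that $[\alpha,0]$ is reached, and hence so is $[\alpha,t]$.

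Apply Lemma 2.1 to a branch at $z$ that misses $0$. Some point of the cycle of $z$ lies in $(0,t)$. If $z\ne\alpha$, this point is interior to one of the two arcs just obtained, and we are done.

Now let $z=\alpha$ and $q=\operatorname{ord}(\alpha)$. Let $Z$ be the closure of the component of $J_t\setminus\{\pm\alpha\}$ that contains $0$. The sets $f(Z),\dots,f^{q-1}(Z)$ miss $0$, and $f^q(Z)$ is the branch at $\alpha$ that contains $0$. Put $z_j=f^{jq}(0)$. Since $f$ is not renormalizable, there is a first $k$ with $z_k\notin Z$. Then $-\alpha$ separates $z_k$ from $Z\setminus\{-\alpha\}$. No earlier $z_j$ equals $-\alpha$, since all later ones would equal $\alpha$.

We construct reached arcs $A_j$ that join a point of $\{\alpha,z_1,\dots,z_{j-1}\}$ to $z_j$, starting with $A_0=[\alpha,0]$. For $j<k$ we have $A_j\subset Z$. Replace $A_j$ by $[0,z_j]$ if it has $0$ in its interior, and let $A_{j+1}$ be its image under $f^q$. The arc $A_k$ has $-\alpha$ in its interior, and $-\alpha$ has order $q$. ∎

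## 3. Words and veins

We give the segment $J_{-2}$ the word $\mathsf D_\emptyset$, and assume from now on that $c\ne-2$.

### 3.1 Words

Start from the letters $\sigma_1\sigma_2\cdots$. When there are finitely many, we append a **terminal letter** and define a set of orders $S_\infty$ as follows.

| Case | Terminal letter | $S_\infty$ |
|---|---|---|
| $c$ is not a tip | $\mathsf D_{S_\infty}$ | $S(t)$ |
| tip, $\sigma_n=\mathsf R_q$ | $\mathsf D_{S_\infty}$ | $S(t)\cup\{2q\}$ |
| tip, $\sigma_n=\mathsf U_S$, $S\subset S(t)\cup\{4\}$ | $\mathsf D_{S_\infty}$ | $S(t)\cup\{4\}$ |
| tip, $\sigma_n=\mathsf U_S$, $S\not\subset S(t)\cup\{4\}$ | $\mathsf E_{S(t)}$ | $S(t)\cup\{4\}$ |

When there are infinitely many letters, let $S_\infty$ consist of the orders that belong to infinitely many $O(\sigma_i)$, together with $4$ if $\operatorname{ord}(c)=2$. If $O(\sigma_i)\subset S_\infty$ for all large $i$, replace these letters by the terminal letter $\mathsf D_{S_\infty}$. Otherwise keep the infinite sequence and attach to it the **mark** $\operatorname{ord}(c)\in\{1,2\}$.

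**Definition:** In this list, the letter $\sigma_i$ is **deleted** if some later letter, in position $j$, has the form $\mathsf U_S$ or $\mathsf D_S$ with
$$O(\sigma_i)\cup\dots\cup O(\sigma_{j-1})\subset S.$$
The remaining letters, with the mark if there is one, form the **word** $w(c)$.

Three consequences are immediate.

* If an order outside $S_\infty$ occurs in some letter, its last occurrence is retained. Thus $w(c)$ is infinite exactly when $J$ has infinitely many branch orders outside $S_\infty$.
* A maximal run of deleted letters is followed by a retained letter $\mathsf U_S$ or $\mathsf D_S$ such that $S$ contains all their order sets.
* In $w(c)$, a letter immediately followed by $\mathsf U_S$ or $\mathsf D_S$ has an order outside $S$.

**Definition:** A finite word is **reduced** if it has the last property and ends in one of two ways: with $\mathsf D_S$, where $S$ is any non-empty set of integers $\ge3$; or with $\mathsf U_{S'}\mathsf E_S$, where $S$ is finite and $S'\not\subset S\cup\{4\}$.

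Every finite word $w(c)$ is reduced. Indeed, $S_\infty\neq\emptyset$ in this case, because $J_{-2}$ is the only dendrite Julia set without branch points. Also, a dyadic $t$ has only finitely many branch orders, since its periodic branch points lie in the finite tree spanned by its critical orbit (Lemma 2.1).

### 3.2 Veins

**Definition:** The spine is the **vein** of depth $0$. Let $x$ be a branch point in the interior of a vein $L$ of depth $k$. The $\operatorname{ord}(x)-2$ branches at $x$ that meet $L$ only in $x$ are **side branches** of $L$. For each side branch $Y$, the arc in $Y$ that $f^{m(Y)}$ maps onto $[x',\beta]$, as in Lemma 2.1, is a vein of depth $k+1$ with **base** $x$.

A vein ends at an iterated preimage of $\beta$, which is an endpoint of $J$.

**Lemma 3.1.** *A side branch of a vein of depth $k$ has width at most $2^{-k-1}$. Every cut point of $J$ lies on a vein.*

**Proof:** Let $Y'$ be a side branch of the vein of $Y$. Apart from its base, $Y'$ avoids $0$ before time $m(Y)$. It also avoids $0$ at time $m(Y)$, when $0$ lies on the image of the vein. Hence $m(Y')>m(Y)$, and the bound follows from Lemma 2.1. A point on no vein has arbitrarily small branches as neighborhoods, so it is an endpoint. ∎

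The next lemma says that veins do not turn at precritical gates.

**Lemma 3.2.** *Let $c$ be a tip and let $y$ be a precritical point in the interior of a vein $L$. Near $y$, the vein lies in the cell of level $n$ of which $y$ is a cut point.*

**Proof:** Let $T$ be the finite tree spanned by $\beta$ and the critical orbit. Since $f([a,b])\subset[f(a),c]\cup[c,f(b)]$, we have $f(T)\subset T$.

The point $0$ is not an end of $T$. If $c$ were not an end, no later point of its orbit would be an end, by local injectivity. Then $\beta$ would be the only end, which is impossible. So $c$ is an end, and $T$ has exactly two directions at $0$, opposite to each other. They are the directions of the spine.

Let $C$ be the cell of level $n$ that has $0$ as a cut point. The critical orbit contains the $\beta$ point of $C$, so one of the two directions points into $C$. By symmetry, both do.

Let $f^l(y)=0$. If $L$ is the spine and $l=0$, we are done. In all other cases $f^l(L)\subset T$, because $L$ has been mapped into $[c,\beta]$ by time $l$. As $f^l$ is a local homeomorphism at $y$, the assertion follows by pulling back. ∎

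**Lemma 3.3.** *The set $S_\infty$ consists of the branch orders that occur in the interior of every arc. Every arc contains branch points.*

**Proof:** Suppose $c$ is finitely renormalizable. By Lemma 3.1 and Baire's theorem, every arc has a subarc in a vein. By Lemmas 2.4 and 3.2, together with C3 and C4, it has a further subarc in a cell of level $n$. By Proposition 2.6 and Lemma 2.2, the branch orders in the interior of that subarc are exactly those in $S_\infty$.

Suppose $c$ is infinitely renormalizable. By Lemmas 2.4 and 2.5, an arc contains all the orders of $O(\sigma_j)$ for all large $j$. By Lemma 2.2, it also contains the order $4$ if $\operatorname{ord}(c)=2$. An order outside $S_\infty$ is absent from the interiors of arcs in cells of high level.

Finally, either $S_\infty\ne\emptyset$ or infinitely many $O(\sigma_j)$ are non-empty. ∎

### 3.3 Labels

Discard the levels whose letters were deleted or replaced by the terminal letter, and number the remaining ones consecutively. From now on, levels, children, layers and inner points refer to this numbering. Let $r\le\infty$ be the number of retained levels after level $0$.

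**Lemma 3.4.** *Properties C1–C4, and hence Lemma 2.4, hold for the retained levels. If $r<\infty$, every inner branch point has its order in $S_\infty$.*

**Proof:** Something changes only when a retained letter $\mathsf U_S$ is preceded by a run of deleted ones. The cells of its level are disjoint. A branch point of the new parent that lies in none of them had a layer in the run, or at the level itself, so its order is in $S$. The assertion on arcs in C4 follows from Lemma 2.4 for the original levels. The last statement holds because the letters discarded after level $r$ have their order sets in $S_\infty$. ∎

**Definition:** The **label** of a branch point consists of its order and its layer, or of its order and the term *inner*. There is one exception: if $w(c)$ ends with $\mathsf E_S$, the precritical points receive a special label $\sharp$.

**Proposition 3.5.** *Suppose $w(c)=w(c')$. Let $L\subset J_c$ and $L'\subset J_{c'}$ be the two spines, or two veins whose bases have the same label. There is a homeomorphism $L\to L'$ that respects the bases and maps the interior branch points onto the interior branch points, preserving labels.*

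**Proof:** Orient $L$ away from its base $x$. A *passage* of level $i$ is an arc $L\cap C$, where $C$ is a cell of level $i$. By C1 and Lemma 3.2, a passage ends at a non-precritical gate of its cell, or at the far end of $L$ if $i=0$.

Let $\ell$ be the layer of $x$. We put $\ell=r+1$ if $x$ is inner with an ordinary label, $\ell=r$ if $x$ has label $\sharp$, and $\ell=0$ for the spine. For each $i<\ell$ there is a passage of level $i$ that starts at $x$, and we call it *initial*. At an exceptional level this uses the last sentence of C3. If $x$ has label $\sharp$, then $L$ leaves the cell of level $r$ at once, because by Lemma 3.2 the two directions into that cell belong to the previous vein. Passages that are not initial are called *complete*. They start at gates.

Let $P$ be a passage of level $i-1$, where $1\le i\le r$. Its *items* are the passages of level $i$ that it contains, and its interior branch points of layer $i$. Every other interior branch point of $P$ is interior to one of these passages, by C1 and Lemma 3.2. If $P$ is initial and $i<\ell$, the first item is the initial passage of level $i$. The other items are arranged as follows.

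* Let $\sigma_i=\mathsf U_S$. They form a dense countable order with no first or last element. The complete passages are dense in it, and so are the points of each order in $S$. This follows by applying C4 to the arc between two items, or between an item and an end of $P$. Lemma 3.2 guarantees that a child met in the interior of such an arc is met in a passage.
* Let $\sigma_i=\mathsf R_q$. The complete passages follow one another, and consecutive passages meet at points of order $q$. They are indexed by $\mathbb Z$ if $P$ is complete, and by $\mathbb N$ if $P$ is initial. This follows from C3, since a gate of the parent lies in no child.

By Cantor's back-and-forth argument, the ordered and labeled set of items depends only on $\sigma_i$, on $\ell$, and on whether $P$ is initial. Moreover, if $P$ and $P'$ are complete, the isomorphism between their items can be chosen to send any given passage to any given passage.

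Thus we can match the items of $L$ and $L'$ level by level.

Suppose $r<\infty$. In a passage of level $r$, all interior branch points are inner, and each of their labels is dense. This is Lemma 3.3 for the terminal letter $\mathsf D$. For $\mathsf E$, it is Proposition 2.6 and Lemma 2.2 applied in the cell. One more use of Cantor's argument gives a label-preserving order isomorphism between the interior branch points of $L$ and $L'$. These sets are dense, so the isomorphism extends to the required homeomorphism.

Suppose $r=\infty$. The matching gives an order isomorphism between the branch points of finite layer, which are dense. It extends to a homeomorphism that respects the passages. If the mark is $1$, we are done.

If the mark is $2$, we must also match the inner points. Enumerate those of $L$ and $L'$, and pair them alternately while the matching is being constructed. Given a new inner point $y\in L$, descend to a level at which $y$ lies in a complete passage that contains no point paired so far. This is possible by Lemma 2.5. Choose an inner point $y'$ in the corresponding passage of $L'$, using Lemma 2.2. At all later levels, match the passage of $y$ with that of $y'$. Each passage is subject to at most one such requirement, so the construction can continue. Nested passages shrink to points, and therefore the final homeomorphism sends $y$ to $y'$. ∎

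### 3.4 Realization of finite words

**Lemma 3.6.** *Let $V$ be a wake of width $\delta$.*

1. *A satellite wake of denominator $\ge3$ strictly inside $V$ has width less than $\delta^2$.*
2. *No such wake contains the dyadic angle of smallest denominator in the interval of $V$.*

**Proof:** Let $V'\subsetneq V$ be such a wake, attached to a component of period $m$ with wake $P$. By W1 we have $P\subset V$, since otherwise $V\subset V'$. By W2,
$$|V'|\le |P|\,\frac{(2^m-1)^2}{2^{3m}-1}<2^{-m}|P|<|P|^2\le\delta^2.$$

Write the angles of $P$ as $.\overline u<.\overline v$, and let $b$ be the longest common prefix of $u$ and $v$. The dyadic angle of smallest denominator between them is $.b1$. It lies between $.\overline{uv}$ and $.\overline{vu}$, that is, in the satellite wake of denominator $2$. If the angle in (2) lies in the interval of $P$, it must be $.b1$. So it does not belong to $V'$. ∎

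**Proposition 3.7.** *Every finite reduced word is the word of a dendrite Julia set. It can be realized so that no letter is deleted, and so that $c$ is a tip only if the terminal letter is $\mathsf E$.*

**Proof:** For a wake $V$, let $Q(V)$ be the set of denominators $\ge3$ of the satellite wakes that contain $V$. Let $V_0$ be a very narrow wake in the period doubling cascade of the main cardioid. Then $Q(V_0)=\emptyset$.

Fix a non-empty set $S$ of integers $\ge3$, and a sequence $q_1,q_2,\dots$ whose set of values is $S$. Suppose that $V_k\subset V_0$ has been defined, and write $|V_k|=2^{-N}$. Since $N$ is large, there is a prime $\ell_k$ with $N+2\le\ell_k\le2N$. The interval of $V_k$ contains an angle of period $\ell_k$ in its interior. By W1, this angle bounds a wake $W_k$ with $\overline{W_k}\subset V_k$. We have $|W_k|>|V_k|^2$, so Lemma 3.6 gives $Q(W_k)=Q(V_k)$. Let $V_{k+1}$ be a satellite wake of denominator $q_{k+1}$ attached to the component of $W_k$. Then
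$$Q(V_k)=Q(W_k)=\{q_1,\dots,q_k\},\qquad |V_k|\to0.$$

We extract three kinds of parameters from this construction.

*Primitive letters.* The component of $W_k$ has prime period and is not attached to the main cardioid. Its center is therefore primitive and irreducible. By W3, its letter is $\mathsf U_{\{q_1,\dots,q_k\}}$. All finite sets arise in this way, the empty set for $k=0$. This also reproves [DT, Theorem D].

*Dyadic parameters.* Let $t$ be the landing point of the parameter ray at the dyadic angle of smallest denominator in $V_k$. It is dyadic, hence non-renormalizable, and $\operatorname{ord}(0)=2$. By Lemma 3.6, B1 and W3, we have $S(t)=\{q_1,\dots,q_k\}$.

*Non-dyadic parameters.* By compactness, there is a point $t$ of the Mandelbrot set in all the $V_k$. Suppose that $t$ lies in a small copy $M'$ of period $p>1$. For large $k$, the root of $M'$ is outside $\overline{W_k}$, because its two angles are distinct. As $M'$ is connected, it contains the root of $W_k$, so $p$ divides $\ell_k$. This is impossible, since the $\ell_k$ are primes that tend to infinity.

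Thus $t$ is non-renormalizable and all its cycles are repelling. By Yoccoz's theorem [Hu], $J_t$ is a dendrite. By W3, only one ray lands at the critical value, so $\operatorname{ord}(0)=2$. Every wake that contains $t$ contains some $V_k$, and hence $S(t)=S$.

If the angle of the critical value were dyadic, then for large $k$ it would have the smallest denominator in $W_k$. By Lemma 3.6, it would not lie in $V_{k+1}$. So $t$ is not dyadic.

Now take a finite reduced word. Choose irreducible centers $a_1,\dots,a_r$ with the prescribed letters. Choose $t$ with $S(t)=S$, non-dyadic for the terminal letter $\mathsf D_S$ and dyadic for $\mathsf E_S$. Then $c=a_1\star\dots\star a_r\star t$ has a dendrite Julia set, again by [Hu], and has the given word. ∎

### 3.5 Topological classification

**Theorem 3.8.** *Two quadratic Julia sets that are dendrites are homeomorphic if and only if they have the same word.*

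**Proof:** The case of $J_{-2}$ is clear, so we keep it excluded.

*Equal words give homeomorphic sets.* Let $X_k$ and $X_k'$ be the unions of the veins of depth at most $k$ in $J_c$ and $J_{c'}$. Proposition 3.5 gives a label-preserving homeomorphism $h_0$ between the spines. Corresponding branch points have the same number of side branches. Match these branches in any way, and apply Proposition 3.5 to their veins. Continuing, we obtain bijections $h_k:X_k\to X_k'$, each extending the previous one.

Side branches of veins of a given depth correspond to disjoint intervals of angles. By B2, only finitely many have diameter above any given positive number. It follows inductively that $X_k$ is compact and that $h_k$ is a homeomorphism. For the same reason, the retraction $\rho_k:J_c\to X_k$ that collapses these branches to their bases is continuous.

For $l>k$, the points $h_l(\rho_l(z))$ and $h_k(\rho_k(z))$ coincide or lie in a common side branch of a vein of depth $k$. By Lemma 3.1, the maps $h_k\circ\rho_k$ converge uniformly. The same holds in the opposite direction. The two limits are inverse to each other on the dense unions of veins, and hence everywhere.

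*The topology determines the word.* By the first part and Proposition 3.7, we may assume that no retained level is exceptional. By Lemma 3.3, the topology determines $S_\infty$. It therefore determines whether the word is finite.

Let $s\notin S_\infty$ be a branch order, and let $\sigma_j$ be the last letter with $s\in O(\sigma_j)$. An arc in a cell of level $j$ has no interior point of order $s$. Any other arc has one, by Lemma 2.4. Since two cells share at most one point, the cells of level $j$ are the maximal non-degenerate subcontinua whose arcs have no interior point of order $s$. So this family of cells is determined by $s$ and the topology.

Next we show that the cells of a level $j\ge1$ determine the letter $\sigma_j$ and the cells of level $j-1$.

* Suppose that two of the cells meet. Then $\sigma_j=\mathsf R_q$, where $q$ is the order of a meeting point. The cells of level $j-1$ are the closures of the unions of the classes of cells joined by finite chains.
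* Suppose that the cells are disjoint, so that $\sigma_j=\mathsf U_S$. Call a point *free* if it lies in none of them. By C4 and Lemma 2.4, $S$ is the set of orders $\ge3$ that occur at a free interior point of every arc contained in no cell of level $j$. If $j>1$, the letter $\sigma_{j-1}$ has an order outside $S$. By Lemma 2.4, an arc lies in a cell of level $j-1$ exactly when all its free interior branch points have orders in $S$. This criterion also holds for $j=1$, and it recovers the cells of level $j-1$.

Repeat this step until the only cell is $J$. We obtain the letters $\sigma_1\cdots\sigma_j$ from the topology and the order $s$.

If the word is infinite, the levels $j$ obtained from the various orders $s$ are unbounded, so all the letters are determined. By Lemma 2.5, the mark is $2$ exactly when some branch point lies in a cell of each of these families.

If the word is finite and there is no such order $s$, the word is $\mathsf D_{S_\infty}$. Otherwise the finest of these families is the last retained level $r$, since $\sigma_r$ has an order outside $S_\infty$. The terminal letter is $\mathsf E_S$ exactly when a cut point of a cell of level $r$ has a direction that does not point into that cell. In that case $S$ is the set of branch orders of the cell, regarded as a dendrite by itself. In the remaining case the terminal letter is $\mathsf D_{S_\infty}$. ∎

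## 4. Examples

We first identify some familiar Julia sets, and then turn to those that are not dendrites.

### 4.1 Ważewski dendrites

For a non-empty set $S$ of integers $\ge3$, the **Ważewski dendrite** $D_S$ is the dendrite whose branch orders lie in $S$ and in which every arc contains points of every order in $S$. It is unique up to homeomorphism [CD]. By Lemma 3.3, it is the Julia set described by the one-letter word $\mathsf D_S$.

**Corollary 4.1.** *Every $D_S$ is the Julia set of a non-renormalizable quadratic polynomial. Conversely, every non-renormalizable dendrite Julia set other than $J_{-2}$ is some $D_S$. In particular, quadratic Julia sets have continuum many homeomorphism types.*

**Proof:** Combine Propositions 2.6 and 3.7. ∎

**Corollary 4.2.** *If $c\in(-2,1/4]$ and all cycles of $f_c$ are repelling, then $J_c$ is homeomorphic to $D_{\{4\}}$.*

**Proof:** The Julia set is locally connected [LvS], so it is a dendrite. A satellite wake of denominator $\ge3$ is disjoint from its complex conjugate, and so contains no real parameter. By W3 and B1, all branch points are precritical and have order $4$. They occur in every arc by Lemma 2.2. ∎

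Thus the Feigenbaum and Fibonacci Julia sets are homeomorphic. For a contrast, let $a$ be the center of Douady's rabbit, and let $c_{\rm fib}$ be the real Fibonacci parameter. Then
$$w(a\star i)=\mathsf D_{\{3\}},\qquad w(a\star c_{\rm fib})=\mathsf R_3\mathsf D_{\{4\}},\qquad w(a\star(-2))=\mathsf R_3\mathsf D_{\{6\}}.$$
The first of these Julia sets is homeomorphic to $J_i$. The other two are not Ważewski dendrites.

### 4.2 Julia sets with Fatou components

Suppose that $J_c$ is locally connected and is not a dendrite. Then $f_c$ has an attracting, parabolic or Siegel cycle. In the first case $c$ lies in a hyperbolic component, and in the second it is the root of one. In both cases the Julia set is homeomorphic to that of the center, since the two have the same lamination.

In the Siegel case, write $c=a_1\star\dots\star a_n\star t$, with $t$ on the main cardioid. The following result completes the proof of the main Theorem.

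**Theorem 4.3.** *If this Julia set is locally connected, it is homeomorphic to the Julia set of the center $c'=a_1\star\dots\star a_n\star(-1)$.*

**Proof:** Call the closure of a bounded Fatou component a *bead*. Beads are closed Jordan disks, and only finitely many have diameter above any given positive number.

The set $K_t$ is a retract of $K_c$, so it is locally connected. Its Siegel disk $\Delta$ has the critical point on its boundary, where the dynamics is conjugate to the rotation [M1]. Its only biaccessible points are the precritical ones [Z]. They have order $2$, each is shared by two beads, and they are dense on the boundary of every bead. Since $\overline\Delta$ meets $-\overline\Delta$, pulling back shows that any two beads are joined by a finite chain. No iterated preimage of $\beta$ lies on a bead.

The basilica $K_{-1}$ has the same properties, with the iterated preimages of $\alpha$ as cut points. Hence, in both $K_c$ and $K_{c'}$, the beads can be treated as cells of level $n+1$, with letter $\mathsf R_2$ and with their cut points as gates. The first $n$ levels have the same letters, and neither parameter is a tip. No letters are deleted in this proof.

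Replace each arc by a *string*: the regulated arc of Douady and Hubbard [DH1], together with the beads through which it passes. The string from the critical value to $\beta$ contains $0$. Thus Lemma 2.1 holds as before, since it used only this fact and B2. Define veins as strings. Their side branches are attached at interior branch points, and at the gates of their beads other than the points of entry and exit. We give these gates the layer $n+1$. The width estimate of Lemma 3.1 is unchanged.

For two spines, or two veins with bases of the same order and layer, carry out the matching of Proposition 3.5 through the levels $1,\dots,n+1$. It gives an order isomorphism between their beads and branch points that preserves labels. By Lemma 2.4 and C3, the beads are dense along each regulated arc.

On each bead, choose a homeomorphism onto its partner that matches the entries, the exits and the countable dense sets of gates. Since the diameters of the beads tend to zero, these maps and the order isomorphism together extend to a homeomorphism between the two veins. It matches the bases of side branches, preserving their layers and the number of side branches at each.

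The limiting argument in the first part of Theorem 3.8 now gives a homeomorphism $K_c\to K_{c'}$. It sends beads to beads, and so it sends $J_c$ onto $J_{c'}$. ∎

## Appendix

### A. Precritical points on arcs

We prove Lemma 2.2, which is well known. The only substantial ingredient is the theorem of Blokh and Levin that a locally connected polynomial Julia set contains no non-degenerate continuum with pairwise disjoint iterates [BL].

Choose an external ray that lands at $c$. Its two preimages cut $J$ into continua $J^+$ and $J^-$ that meet only at $0$. Each is mapped homeomorphically onto $J$.

Suppose that the interior of some arc contains no precritical point, and let $I$ be a subarc of that interior. There are signs $\varepsilon_k$ with $f^k(I)\subset J^{\varepsilon_k}\setminus\{0\}$. If the sequence $(\varepsilon_k)$ is not eventually periodic, the iterates of $I$ are pairwise disjoint, contrary to [BL]. So, after replacing $I$ by an iterate, we may assume that the sequence has some period $p$.

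Let $T$ be the set of points $z$ with $f^k(z)\in J^{\varepsilon_k}$ for all $k\ge0$. It is a nested intersection of images of $J$ under inverse branches of $f$. Hence it is a dendrite, and it contains $I$. The map $g=f^p$ sends $T$ injectively into itself.

A dendrite has the fixed point property, so $g$ has a fixed point $z\in T$. It permutes the finitely many directions at $z$ that point into $T$. Passing to a power of $g$, we may assume that it fixes one of them. Since $z$ is repelling, a short arc $[z,y]\subset T$ in this direction satisfies $g([z,y])\supsetneq[z,y]$.

By injectivity, the arcs $g^k([z,y])$ increase strictly. Their ends $g^k(y)$ are therefore distinct points that converge to a fixed point of $g$. This is impossible, because every cycle is repelling. ∎
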